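\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Simpler and Faster Algorithm for Bounded Tree Edit Distance}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
\keywords{tree edit distance, dynamic programming}
\nolinenumbers
\hideLIPIcs

\newcommand{\ed}{\mathsf{ed}}
\newcommand{\nd}{\mathsf{end}}
\newcommand{\cost}{\mathsf{cost}}

\begin{document}

\maketitle

\begin{abstract}
Given two rooted ordered trees with at most $n$ labeled nodes each, and an upper bound $k$ on their \emph{unweighted tree edit distance}, one can compute this distance in $O(nk^2\log n)$ time [Akmal and Jin, ICALP 2021]. The original proof and its later simplification [Kociumaka and Shahali, ESA 2025] both prune Klein's dynamic program, and both depend on its heavy-light analysis.

We give a short, self-contained proof that uses neither the dynamic program nor its analysis. Our algorithm evaluates one three-case recurrence, with one table for each node of the first tree, and we bound its running time by counting pairs of nearby nodes. It takes $O(nk^2)$ time, so it also removes the logarithmic factor, answering a question of Akmal and Jin.
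\end{abstract}

\section{Introduction}
\label{sec:intro}

Parse trees, structured documents and RNA secondary structures are all modeled by rooted ordered trees with labeled nodes. The usual way to compare two such objects is their \emph{tree edit distance}, which counts how many nodes must be inserted, deleted or relabeled to pass from one to the other.

For trees on $n$ nodes, Tai's $O(n^6)$ time algorithm \cite{Tai79} was improved to $O(n^4)$ by Zhang and Shasha \cite{ZS89}, to $O(n^3\log n)$ by Klein \cite{Klein98}, and to $O(n^3)$ by Demaine, Mozes, Rossman, and Weimann \cite{DMRW09}. These algorithms allow the price of an operation to depend on the labels. In the \emph{unweighted} problem, which is our subject, all prices are $1$. Here Mao \cite{Mao21} obtained truly subcubic time by means of fast matrix multiplication, and Nogler et al.\ \cite{NPSVXY25} reduced the bound to $O(n^{2.686})$.

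Similar trees can be compared faster. When the distance is at most $k$, Touzet \cite{Touzet05} achieved $O(nk^3)$ time, and Akmal and Jin \cite{AJ21} achieved $O(nk^2\log n)$ time. Later work \cite{DGHKSS22,DGHKS23,KS25} led to an $O(n+k^6\log k)$ time algorithm, but for medium distances the bound of Akmal and Jin has remained the best known (see the recent account in \cite{HKNS26}).

The simplest proof of that bound that we know of is due to Kociumaka and Shahali \cite[Section 3 and Appendix A]{KS25}. They run Klein's algorithm on pairs of fragments of the two Euler tours, and discard a pair if its corresponding endpoints are more than $2k$ apart. This avoids the delicate count of subforests in \cite{AJ21}, and it also handles weights. Their proof still needs three ingredients:
\begin{itemize}
\item Klein's recursion, which works from the left or from the right depending on subtree sizes;
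\item Klein's heavy-light lemma, that this recursion visits $O(n\log n)$ fragments of the first tree;
\item an invariant placing each pruned value between a true distance and a restricted distance.
\end{itemize}

\subsection{Our contribution}

We prove the theorem of Akmal and Jin without these ingredients, and with a better running time.

\begin{theorem}
\label{thm:main}
Let $T_1,T_2$ be node-labeled rooted ordered trees with at most $n$ nodes each. Given an integer $k\ge 1$ such that their unweighted tree edit distance is at most $k$, this distance can be computed exactly by a deterministic algorithm in $O(nk^2)$ time.
\end{theorem}

Our recursion always runs in the same direction, and it meets just one nonempty forest for each node of $T_1$. It never forms a subforest of $T_2$, every table entry is an exactly defined quantity, and the only data structures are arrays. The proof relies on no outside result.

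Whether $O(nk^2)$ time is possible is the first open problem in \cite{AJ21}, and to our knowledge it had not been settled. Unlike the algorithm of \cite{KS25}, ours makes essential use of unit costs.

\subsection{High-level Overview}

Klein's algorithm chooses a piece of $T_1$ and both ends of a piece of $T_2$, and asks for the cost of matching them. We choose the piece of $T_1$, the left end in $T_2$, and the \emph{cost}, and ask for the earliest possible right end. We charge costs only to the nodes of $T_1$, so a small piece of $T_1$ has few possible costs.

As a result, combining two adjacent forests $A$ and $B$ of $T_1$ takes about $\min(k,|A|)\cdot\min(k,|B|)$ steps for each left end. Only $O(k)$ left ends matter. The products add up to $O(nk)$ over the whole tree, because they count distinct pairs of nodes less than $2k$ apart in preorder.

The individual ideas have precedents. The closest is Mao's $\widetilde O(n^3)$ time starting algorithm \cite{Mao21}, which builds on Chen \cite{Chen01}. It combines forests of $T_1$ by multiplying monotone similarity matrices held in a data structure, and it exploits the fact that a small forest has small entries. Our tables are essentially the inverses of the rows of those matrices. Storing an extreme position for each score is classical for strings \cite{HS77,Ukkonen85}, and Kilpel\"ainen and Mannila \cite{KM95} use embeddings that end as early as possible for tree inclusion. The restriction to nearby nodes comes from Ukkonen \cite{Ukkonen85} and Touzet \cite{Touzet05}, and is also the pruning rule of \cite{KS25}. The bound on the sum of products is folklore from knapsack-type dynamic programming on trees. What we add is the recurrence that brings these ideas together for bounded tree edit distance.

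\subsection{Paper Organization}

\Cref{sec:prelim} fixes notation, and \Cref{sec:tai} recalls the description of the distance by matchings. \Cref{sec:alg} gives the algorithm and proves \Cref{thm:main}. \Cref{sec:open} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelim}

Trees and forests are rooted and ordered, and $|F|$ is the number of nodes of $F$. \emph{Deleting} a node puts its children, in order, in its place. We follow the formulation of the distance in \cite{AJ21}, where an insertion into one tree is viewed as a deletion from the other.

\begin{definition}[Tree Edit Distance]
The distance $\ed(T_1,T_2)$ is the least total number of deletions and relabelings, applied to either tree, after which the two resulting forests are identical.
\end{definition}

The distance is symmetric, so we assume $|T_1|\le |T_2|$. We also assume $\ed(T_1,T_2)\le k$ throughout. For $u\in T_1$ and $v\in T_2$, let $\delta(u,v)$ be $0$ if their labels agree and $1$ otherwise.

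In each tree we name the nodes $1,2,\dots$ in preorder. The subtree rooted at $v$ is then an interval, which we write as $[v,\nd(v))$. All values $\nd(v)$ can be found in $O(n)$ time. By \emph{descendant} we always mean a proper descendant.

\begin{definition}[Forests of a node]
For $u\in T_1$, let $A_u$ consist of the descendants of $u$, let $B_u$ consist of the siblings to the right of $u$ together with their descendants, and let $F_u=\{u\}\cup A_u\cup B_u$.
\end{definition}

Thus $F_u$ is an interval that lists $u$, then $A_u$, then $B_u$. The forest $A_u$ is either empty or equal to $F_{u+1}$, and $B_u$ is either empty or equal to $F_{\nd(u)}$. For the root we have $F_1=T_1$.

\section{Review of Tai's Matchings}
\label{sec:tai}

A \emph{matching} is a set $M\subseteq T_1\times T_2$ such that, for all $(u,v),(u',v')\in M$,
\begin{itemize}
\item $u<u'$ if and only if $v<v'$, and
\item $u'$ is a descendant of $u$ if and only if $v'$ is a descendant of $v$.
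\end{itemize}
The first condition makes $M$ one-to-one. If $(u,v)\in M$, we call $v$ an \emph{image} of $M$.

\begin{proposition}[Tai \cite{Tai79}]
\label{prop:tai}
The distance $\ed(T_1,T_2)$ is the minimum, over all matchings $M$, of
\begin{equation}
\label{eq:tai}
(|T_1|-|M|)+(|T_2|-|M|)+\sum_{(u,v)\in M}\delta(u,v).
\end{equation}
\end{proposition}
\begin{proof}
Deletions preserve preorder and ancestry among the surviving nodes, and these two relations determine the shape of a forest. So the survivors of $T_1$ and of $T_2$ have the same shape exactly when they can be paired off by a matching. One relabeling for each pair with different labels is then necessary and sufficient.
\end{proof}

A \emph{matching of $F$}, where $F\subseteq T_1$, is a matching contained in $F\times T_2$. We define its \emph{cost} as
\[
\cost_F(M)=2(|F|-|M|)+\sum_{(u,v)\in M}\delta(u,v).
\]
That is, each unmatched node of $F$ costs $2$, each relabeling costs $1$, and unmatched nodes of $T_2$ are free. The empty matching costs $2|F|$, and every other matching costs less. Call a matching \emph{narrow} if each of its pairs $(u,v)$ has $|u-v|\le k$.

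\begin{lemma}
\label{lm:narrow}
Let $d^*$ be the least cost of a narrow matching of $T_1$. Then $\ed(T_1,T_2)=|T_2|-|T_1|+d^*$, and in particular $d^*\le k$.
\end{lemma}
\begin{proof}
Expression \eqref{eq:tai} equals $|T_2|-|T_1|+\cost_{T_1}(M)$, so it suffices to show that a matching minimizing it is narrow. Such a matching leaves at most $k$ nodes unmatched. If $(u,v)$ is its $t$-th pair in preorder, then $u-t$ and $v-t$ count the unmatched nodes before $u$ and before $v$. Both numbers lie in $[0,k]$, so $|u-v|\le k$.
\end{proof}

\section{Improved Algorithm}
\label{sec:alg}

\subsection{DP states and transitions}

For integers $i\le j$, a matching \emph{fits in $[i,j)$} if each of its images $v$ satisfies $i\le v$ and $\nd(v)\le j$. We do not require $i$ or $j$ to be a node of $T_2$.

\begin{definition}[DP states]
For $F\subseteq T_1$ and integers $i$ and $d\ge0$, let
\[
f_F(i,d)=\min\{\,j\ge i : \text{some narrow matching of $F$ of cost exactly $d$ fits in $[i,j)$}\,\}.
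\]
We set $\min\emptyset=\infty$ and $f_F(\infty,d)=\infty$.
\end{definition}

Since the empty matching is the only one of cost $2|F|$ or more, we have
\begin{equation}
\label{eq:base}
f_F(i,2|F|)=i \qquad\text{and}\qquad f_F(i,d)=\infty \text{ for } d>2|F|.
\end{equation}
This determines $f_\emptyset$ completely. The remaining values obey the following recurrence.

\begin{lemma}[Recurrence]
\label{lm:rec}
Let $u\in T_1$, and write $F,A,B$ for $F_u,A_u,B_u$. Then $f_F(i,d)$ is the least of the following candidates, where $a,b$ range over the nonnegative integers.
\begin{description}
\item[Skip.] $f_F(i+1,d)$.
\item[Delete.] $f_B(f_A(i,a),b)$, whenever $a+b+2=d$.
\item[Match.] $f_B(\nd(i),b)$, whenever $i\in T_2$, $|u-i|\le k$, $a+b+\delta(u,i)=d$, and $f_A(i+1,a)\le \nd(i)$.
\end{description}
\end{lemma}
\begin{proof}
Let $M_A$ and $M_B$ be matchings of $A$ and $B$. The nodes of $A$ are descendants of $u$. The nodes of $B$ come after all of $\{u\}\cup A$, and are not descendants of any of these nodes. In $T_2$, a node $v'$ comes after $v$ without being its descendant exactly when $v'\ge\nd(v)$. Hence the definition of a matching gives two equivalences.
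\begin{enumerate}
\item[(i)] $M_A\cup M_B$ is a matching that fits in $[i,j)$ if and only if, for some $p$, $M_A$ fits in $[i,p)$ and $M_B$ fits in $[p,j)$. (For the forward direction, let $p$ be the maximum of $i$ and of $\nd(v)$ over the images $v$ of $M_A$.)
\item[(ii)] For $i\in T_2$, the set $\{(u,i)\}\cup M_A\cup M_B$ is a matching that fits in $[i,j)$ if and only if $M_A$ fits in $[i+1,\nd(i))$ and $M_B$ fits in $[\nd(i),j)$.
\end{enumerate}
If $M_A$ and $M_B$ cost $a$ and $b$, then as matchings of $F$ these two unions cost $a+b+2$ and $a+b+\delta(u,i)$, respectively.

It follows that every finite candidate $j$ comes with a narrow matching of $F$ of cost $d$ that fits in $[i,j)$. This is immediate for Skip, and follows from (i) for Delete and from (ii) for Match. So no candidate is smaller than $f_F(i,d)$.

Conversely, let $M$ be a narrow matching of $F$ of cost $d$ that fits in $[i,j)$. Let $M_A,M_B$ be its restrictions to $A,B$, with costs $a,b$. We find a candidate that is at most $j$.
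\begin{itemize}
\item If $u$ is unmatched, take $p$ from (i). Then $f_A(i,a)\le p$, so $M_B$ fits in $[f_A(i,a),j)$, and the Delete candidate for $a,b$ is at most $j$.
\item If $u$ is matched to $i$, then by (ii) the Match candidate for $a,b$ exists and is at most $j$.
\item Otherwise $u$ is matched to some $v>i$. Since $u$ is the first node of $F$, every image of $M$ is at least $v$. So $M$ fits in $[i+1,j)$, and the Skip candidate is at most $j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Pruning DP states}

By \Cref{lm:narrow} we only need costs $d\le k$. For these costs, $O(k)$ values of $i$ carry all the information.

\begin{lemma}[Window]
\label{lm:window}
Let $F=F_u$, and suppose $d\le k$ and $d<2|F|$. Then $f_F(i,d)=f_F(u-k,d)$ for $i<u-k$, and $f_F(i,d)=\infty$ for $i>u+2k$.
\end{lemma}
\begin{proof}
A narrow matching of $F$ of cost $d$ is nonempty. Let $(x,v)$ be its first pair. The nodes $u,\dots,x-1$ of $F$ are unmatched, so $u\le x\le u+k$. By narrowness, the smallest image $v$ lies in $[u-k,u+2k]$. The requirement $i\le v$ therefore holds for every $i\le u-k$, and fails for every $i>u+2k$.
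\end{proof}

Accordingly, the \emph{table} of $F_u$ stores $f_{F_u}(i,d)$ for $u-k\le i\le u+2k$ and $0\le d\le k$. Any other value with $d\le k$ is obtained in constant time from \eqref{eq:base} or \Cref{lm:window}. Put
\[
\alpha_u=\min(k,2|A_u|) \qquad\text{and}\qquad \beta_u=\min(k,2|B_u|).
\]
Here is the whole algorithm. To \emph{lower} an entry to a value means to replace it by the smaller of the two, and updates to entries of cost above $k$ are ignored.

\begin{enumerate}
\item For $u=|T_1|,\dots,1$, with $F,A,B$ standing for $F_u,A_u,B_u$, and for $i=u+2k,\dots,u-k$:
  \begin{enumerate}
  \item Set $f_F(i,d)\gets f_F(i+1,d)$ for $d=0,\dots,k$.
  \item For $a=0,\dots,\alpha_u$ and $b=0,\dots,\beta_u$:
    \begin{itemize}
    \item lower $f_F(i,a+b+2)$ to $f_B(f_A(i,a),b)$;
    \item if $i\in T_2$, $|u-i|\le k$ and $f_A(i+1,a)\le\nd(i)$, lower $f_F(i,a+b+\delta(u,i))$ to $f_B(\nd(i),b)$.
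    \end{itemize}
  \end{enumerate}
\item Return $|T_2|-|T_1|+\min\{d\le k : f_{T_1}(1,d)<\infty\}$.
\end{enumerate}

A single node $u$ can have about $k^2$ pairs $(a,b)$, but the average node has only $O(k)$.

\begin{lemma}[Number of transitions]
\label{lm:count}
We have $\sum_{u\in T_1}(\alpha_u+1)(\beta_u+1)=O(nk)$.
\end{lemma}

\subsection{Proof of \Cref{lm:count}}

Let $P_u$ be the set of pairs $(x,y)$ in which $x$ is one of the last $\min(k,|A_u|)$ nodes of $A_u$ and $y$ is one of the first $\min(k,|B_u|)$ nodes of $B_u$. Then $(\alpha_u+1)(\beta_u+1)\le 4|P_u|+2k+1$.

The interval $B_u$ starts where $A_u$ stops, so every pair in $P_u$ has $0<y-x<2k$. There are at most $2nk$ such pairs in $T_1$. Each belongs to at most one set $P_u$, because $u$ must be the child of the lowest common ancestor of $x$ and $y$ whose subtree contains $x$. Hence $\sum_u|P_u|\le 2nk$, and the sum in the lemma is at most $8nk+n(2k+1)$. \qed

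\medskip
It remains to put the pieces together.

\begin{proof}[Proof of \Cref{thm:main}]
We show by induction, in the order of the loops, that the tables are filled correctly. When row $i$ of the table of $F_u$ is computed, the rows with larger $i$ are finished. Each of $A_u,B_u$ is empty or equal to $F_w$ for some $w>u$, whose table is also finished. So every value the algorithm looks up is correct and takes constant time to obtain.

For $d\le k$, the candidates in \Cref{lm:rec} have $a,b\le k$. By \eqref{eq:base}, those with $a>2|A_u|$ or $b>2|B_u|$ are infinite or do not exist. Steps 1(a) and 1(b) therefore examine all finite candidates, and row $i$ is correct.

Every matching fits in $[1,|T_2|+1)$, so $f_{T_1}(1,d)$ is finite exactly when $T_1$ has a narrow matching of cost $d$. By \Cref{lm:narrow}, step 2 returns $\ed(T_1,T_2)$.

Finally, the table of $F_u$ has $3k+1$ rows, and each takes $O\bigl(k+(\alpha_u+1)(\beta_u+1)\bigr)$ time. By \Cref{lm:count}, the total is $O(k)\cdot O(nk)=O(nk^2)$.
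\end{proof}

\section{Open problems}
\label{sec:open}

Our tables are indexed by cost, so the method does not apply to arbitrary real weights. For weights that are at least $1$, Kociumaka and Shahali \cite{KS25} achieve $O(nk^2\log n)$ time. Can the logarithmic factor be removed in that setting too?

For unit costs, the bound $nk^2$ can be beaten by a polynomial factor when $k$ is a small power of $n$ \cite{KS25} and when $k$ is close to $n$ \cite{Mao21,NPSVXY25}. Is there an $\varepsilon>0$ such that $O(nk^{2-\varepsilon})$ time is possible for every $k$?

\end{document}
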